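\documentclass[11pt,letterpaper,reqno]{amsart}

\title[A Short Proof for Symplectic Wave Packet Dynamics]{A Short Proof for Symplectic Gaussian Wave Packet Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ins}[1]{\mathbf{i}_{#1}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\Hred}{\overline{H}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

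\begin{document}

\begin{abstract}
  This note gives a short proof of the theorem of Ohsawa and Leok that identifies the Hamiltonian vector field on the manifold of Gaussian wave packets with the semiclassical equations of motion.
  We keep the squared norm as a factor of both the symplectic one-form and the Hamiltonian.
  The product rule then puts Hamilton's equation in diagonal form, with one coefficient for each equation of motion.
  No projection is computed, no linear system is inverted, and the wave packet is never substituted into a Schr\"odinger equation.
  The potential enters only through the heat equation and need not be smooth.
  The same identity yields the nondegeneracy of the symplectic form, the reduced dynamics, and the dynamic and geometric phases.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
A Gaussian wave packet is described by a center, a momentum, a complex width matrix, a phase, and an amplitude.
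Heller~\cite{He1975,He1976} derived equations of motion for these parameters that are exact for quadratic potentials.
For a general potential, the Dirac--Frenkel variational principle leads to the equations of Coalson and Karplus~\cite{CoKa1990}, in which the potential and its first two derivatives are averaged over the packet.

These equations have a Hamiltonian structure, studied by Pattanayak and Schieve~\cite{PaSc1994} in one dimension and by Faou and Lubich~\cite{FaLu2006} for spherical packets; see also Lubich~\cite[Chapter~II]{Lu2008}.
Ohsawa and Leok~\cite[Theorem~3.2]{OhLe2013} treated arbitrary width matrices.
They pulled back the symplectic form and the energy from $L^{2}(\R^{d})$ to the parameter manifold, and showed that the resulting Hamiltonian system is the set of averaged equations, including those for the phase and the amplitude.

We know of two routes to this theorem.
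The first, that of \cite{OhLe2013}, expands the symplectic form and the differential of the Hamiltonian in the original parameters.
This leaves a coupled linear system for the velocities, whose solution is left to the reader in \cite{OhLe2013}.
Barbiero and Van\'i\v{c}ek~\cite{BaVa2026} recently followed the same route for the single-Hessian approximation.
The second route passes through the Dirac--Frenkel principle and projects the Schr\"odinger equation onto the tangent space; see Lasser and Lubich~\cite[Theorem~3.11]{LaLu2020} and Van\'i\v{c}ek~\cite{Va2023}.
It is the simplest complete argument known to us.

\subsection{Main Results and Outline}
Our contribution is a proof that needs neither the coupled system nor the projection.
The symplectic one-form and the Hamiltonian are both multiples of the squared norm $\cN$, say $\cN\alpha$ and $\cN\Hred$.
We differentiate them as products, and use $\dd\cN$ and $\alpha$ as members of the coframe in place of the differentials of the amplitude and the phase.
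Hamilton's equation then becomes the single identity~\eqref{eq:key}, from which the velocities can be read off.

The ingredients are known.
That the position covariance is conjugate to the real part of the width matrix goes back at least to Jackiw and Kerman~\cite{JaKe1979}, and Ohsawa~\cite{Oh2015} writes the reduced symplectic form in these variables.
Separating off the norm and the phase is a standard device for the time-dependent variational principle~\cite{KrSa1981}.
For spherical packets, Ohsawa and Leok~\cite[Section~5.2]{OhLe2013} observe, after deriving the equations, that the squared norm is conjugate to the phase.
The passage from $\alpha$ to $\cN\alpha$ is the symplectization of a contact form~\cite[Appendix~4]{Ar1989}, and the formula we use for the derivative of the averaged potential is Price's theorem~\cite{Pr1958,Vo2017}.
Merk and Lasser~\cite{MeLa2026} use an analogous formula to put the previously derived equations of \cite{BuDoHoLa2023} in canonical form in Hagedorn's variables.
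What we add is the observation that these ingredients, used at the outset, are a complete proof of the unreduced theorem.
None of the cited results is assumed.

Section~\ref{sec:Packets} writes the one-form and the Hamiltonian in coordinates.
Section~\ref{sec:Dynamics} proves the theorem and compares the argument with the projection approach.
Section~\ref{sec:Reduction} deduces the reduction theorem and the phase formula of \cite{OhLe2013}.

\section{Gaussian Wave Packets}
\label{sec:Packets}
\subsection{Setting}
Fix $\hbar, m > 0$.
Let $\cM$ be the manifold of points $y = (q,p,\cA,\cB,\phi,\delta)$, where $q,p \in \R^{d}$, $\cA$ and $\cB$ are real symmetric $d \times d$ matrices with $\cB$ positive-definite, $\phi \in \R/2\pi\hbar\mathbb{Z}$, and $\delta \in \R$.
With $\cC := \cA + i\cB$ and $z := x - q$, the wave packet is
\begin{equation*}
  \chi(y;x) := e^{iS/\hbar},
  \qquad
  S := \tfrac{1}{2} z^{T}\cC z + p \cdot z + \phi + i\delta.
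\end{equation*}
The one-form, two-form, and Hamiltonian that $\cM$ inherits from quantum mechanics are
\begin{equation}
  \label{eq:definitions}
  \Theta_{\cM} := -\hbar \Im \int \bar{\chi}\,\dd\chi\,dx,
  \qquad
  \Omega_{\cM} := -\dd\Theta_{\cM},
  \qquad
  H := \int \Bigl( \frac{\hbar^{2}}{2m}|\nabla\chi|^{2} + V|\chi|^{2} \Bigr) dx.
\end{equation}
Here $\dd$ acts on the parameters $y$, whereas $\nabla$ and the Hessian $\nabla^{2}$ act on $x$.
We assume only that $V\colon \R^{d} \to \R$ is measurable and that the integral defining $H$ converges absolutely.
If it does so only on an open subset of $\cM$, everything below holds on that subset.

Set
\begin{equation*}
  \cG := \frac{\hbar}{4}\cB^{-1},
  \qquad
  \cN := \|\chi\|^{2} = \sqrt{\frac{(\pi\hbar)^{d}}{\det\cB}}\; e^{-2\delta/\hbar}.
\end{equation*}
Then $(q,p,\cA,\cG,\phi,\cN)$ is another coordinate system on $\cM$, and $g := |\chi|^{2}/\cN$ is the normal density with mean $q$ and covariance $2\cG$.
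We write $\avg{f} := \int f g\,dx$, which is $\overline{\avg{f}}$ in \cite{OhLe2013}.
Derivatives of $V$ are averaged weakly:
\begin{equation}
  \label{eq:weak}
  \avg{\nabla V} := -\int V\,\nabla g\,dx,
  \qquad
  \avg{\nabla^{2}V} := \int V\,\nabla^{2}g\,dx.
\end{equation}
These are the ordinary averages whenever the latter exist; see Appendix~\ref{sec:Integrals}.

\subsection{The One-Form and the Hamiltonian}
Since $\avg{z} = 0$ and $\avg{zz^{T}} = 2\cG$, we have
\begin{equation*}
  -i\hbar\int \bar{\chi}\,\dd\chi\,dx
  = \cN\avg{\dd S}
  = \cN\bigl( \tr(\cG\,\dd\cC) - p\cdot\dd q + \dd\phi + i\,\dd\delta \bigr).
\end{equation*}
The real part of the left-hand side is $-\Theta_{\cM}$, and its imaginary part is $-\frac{\hbar}{2}\dd\cN$.
Thus
\begin{gather}
  \label{eq:Theta}
  \Theta_{\cM} = \cN\alpha,
  \qquad
  \alpha := p\cdot\dd q - \tr(\cG\,\dd\cA) - \dd\phi,
  \\
  \label{eq:dN}
  \dd\cN = -\frac{2}{\hbar}\,\cN\bigl( \dd\delta + \tr(\cG\,\dd\cB) \bigr).
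\end{gather}
Likewise, $\hbar^{2}|\nabla\chi|^{2} = \bigl(|p + \cA z|^{2} + |\cB z|^{2}\bigr)|\chi|^{2}$ gives
\begin{equation}
  \label{eq:H}
  H = \cN\Hred,
  \qquad
  \Hred := \frac{|p|^{2}}{2m} + \frac{1}{m}\tr\bigl[\cG(\cA^{2} + \cB^{2})\bigr] + \avg{V}.
\end{equation}
Equations~\eqref{eq:Theta} and \eqref{eq:H} are the expressions for $\Theta_{\cM}$ and $H$ in \cite[Section~3.2]{OhLe2013}, so the Hamiltonian system below is exactly the one considered there.

Finally, the Fourier transform of $g$ is $\exp(-i\xi\cdot q - \xi^{T}\cG\xi)$.
Hence $g$ satisfies the heat equation $\dd g = -\nabla g\cdot\dd q + \tr(\nabla^{2}g\;\dd\cG)$, and integrating against $V$ gives
\begin{equation}
  \label{eq:heat}
  \dd\avg{V} = \avg{\nabla V}\cdot\dd q + \tr\bigl(\avg{\nabla^{2}V}\,\dd\cG\bigr).
\end{equation}

\section{Symplectic Gaussian Wave Packet Dynamics}
\label{sec:Dynamics}
\subsection{The Semiclassical Equations}
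We can now prove the main result.

\begin{theorem}[Ohsawa and Leok {\cite[Theorem~3.2]{OhLe2013}}]
  \label{thm:main}
  The form $\Omega_{\cM}$ is symplectic, and a vector field $X = (\dot{q},\dot{p},\dot{\cA},\dot{\cB},\dot{\phi},\dot{\delta})$ satisfies $\ins{X}\Omega_{\cM} = \dd H$ if and only if
  \begin{equation}
    \label{eq:motion}
    \begin{gathered}
      \dot{q} = \frac{p}{m},
      \qquad
      \dot{p} = -\avg{\nabla V},
      \qquad
      \dot{\cA} = -\frac{\cA^{2} - \cB^{2}}{m} - \avg{\nabla^{2}V},
      \qquad
      \dot{\cB} = -\frac{\cA\cB + \cB\cA}{m},
      \\
      \dot{\phi} = \frac{|p|^{2}}{2m} - \avg{V} - \frac{\hbar}{2m}\tr\cB + \frac{\hbar}{4}\tr\bigl(\cB^{-1}\avg{\nabla^{2}V}\bigr),
      \qquad
      \dot{\delta} = \frac{\hbar}{2m}\tr\cA.
    \end{gathered}
  \end{equation}
\end{theorem}

\begin{proof}
  Let $\omega := -\dd\alpha = \dd q_{j}\wedge\dd p_{j} + \dd\cG_{jk}\wedge\dd\cA_{jk}$, with summation over all $j$ and $k$.
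  The product rule gives $\Omega_{\cM} = \alpha\wedge\dd\cN + \cN\omega$ and $\dd H = \Hred\,\dd\cN + \cN\,\dd\Hred$.
  Therefore, for any $X$,
  \begin{subequations}
    \label{eq:key}
    \begin{equation}
      \label{eq:key-a}
      \ins{X}\Omega_{\cM} - \dd H
      = \bigl(\alpha(X) - \Hred\bigr)\dd\cN - \dot{\cN}\alpha + \cN\bigl(\ins{X}\omega - \dd\Hred\bigr).
    \end{equation}
    From $\cB\cG = \frac{\hbar}{4}I$ we get $\dd\cB = -\frac{4}{\hbar}\cB\,(\dd\cG)\,\cB$, and so $\dd\tr(\cG\cB^{2}) = \frac{\hbar}{4}\tr\dd\cB = -\tr(\cB^{2}\dd\cG)$.
    With \eqref{eq:H} and \eqref{eq:heat}, this gives
    \begin{multline}
      \label{eq:key-b}
      \ins{X}\omega - \dd\Hred
      = \Bigl(\dot{q} - \frac{p}{m}\Bigr)\cdot\dd p
      - \bigl(\dot{p} + \avg{\nabla V}\bigr)\cdot\dd q
      \\
      - \tr\Bigl[\Bigl(\dot{\cA} + \frac{\cA^{2} - \cB^{2}}{m} + \avg{\nabla^{2}V}\Bigr)\dd\cG\Bigr]
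      + \tr\Bigl[\Bigl(\dot{\cG} - \frac{\cA\cG + \cG\cA}{m}\Bigr)\dd\cA\Bigr].
    \end{multline}
  \end{subequations}
  The forms $\dd q_{j}$, $\dd p_{j}$, $\dd\cG_{jk}$, $\dd\cA_{jk}$ ($j \le k$), $\dd\cN$, and $\alpha$ are a coframe, since $\alpha$ contains $-\dd\phi$.
  Both matrix coefficients are symmetric, so $\ins{X}\Omega_{\cM} = \dd H$ holds if and only if all six coefficients in \eqref{eq:key} vanish.

  Those of $\dd p$, $\dd q$, and $\dd\cG$ give the first three equations of \eqref{eq:motion}.
  Those of $\dd\cA$, $\alpha$, and $\dd\cN$ give, using \eqref{eq:dN} in the second line,
  \begin{align*}
    \dot{\cB} &= -\frac{4}{\hbar}\cB\dot{\cG}\cB = -\frac{\cA\cB + \cB\cA}{m},
    \\
    \dot{\delta} &= -\tr(\cG\dot{\cB}) = \frac{\hbar}{2m}\tr\cA,
    \\
    \dot{\phi} &= p\cdot\dot{q} - \tr(\cG\dot{\cA}) - \Hred
    = \frac{|p|^{2}}{2m} - \avg{V} - \frac{2}{m}\tr(\cG\cB^{2}) + \tr\bigl(\cG\avg{\nabla^{2}V}\bigr),
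  \end{align*}
  which are the other three.
  Each step is reversible.
  In particular, the linear equation $\ins{X}\Omega_{\cM} = \dd H$ has exactly one solution at each point, so the exact form $\Omega_{\cM}$ is nondegenerate.
\end{proof}

\begin{remark}
  In the original parameters, the formula $\Omega_{\cM} = \alpha\wedge\dd\cN + \cN\omega$ reads
  \begin{equation*}
    \Omega_{\cM} = \cN\Bigl\{
    \dd q_{j}\wedge\dd p_{j}
    + \frac{\hbar}{4}\cB^{-1}_{ik}\cB^{-1}_{lj}\,\dd\cA_{ij}\wedge\dd\cB_{kl}
    - \alpha\wedge\Bigl(\frac{1}{2}\tr(\cB^{-1}\dd\cB) + \frac{2}{\hbar}\dd\delta\Bigr)
    \Bigr\}.
  \end{equation*}
  Multiplying out the last product gives the expression in \cite[Section~3.2]{OhLe2013}.
  That product contains all the terms that couple the different conjugate pairs, and the proof above never expands it.
\end{remark}

\begin{remark}
  The proof applies unchanged if $\avg{V}$ is replaced by any smooth function $U(q,\cG)$, with $\partial U/\partial q$ and $\partial U/\partial\cG$ in place of $\avg{\nabla V}$ and $\avg{\nabla^{2}V}$.
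  For smooth $V$, the choice $U = V(q) + \tr(\cG\nabla^{2}V(q))$ gives the asymptotic equations of \cite[Section~7]{OhLe2013}.
  The choice $U = V(q) + \tr(\cG\kappa)$, with $\kappa$ constant and symmetric, gives the single-Hessian equations of \cite{BaVa2026}.
\end{remark}

\subsection{Relationship with the Projection Approach}
A proof of Theorem~\ref{thm:main} by projection~\cite{Lu2008,LaLu2020,Va2023} has four steps:
\begin{enumerate}
\item Identify the tangent space with the complex polynomials of degree at most two, multiplied by $\chi$.
\item Use its complex linearity to show that Hamilton's equation is equivalent to the Dirac--Frenkel condition.
\item Project $V\chi$ onto this space, by means of an orthonormal basis or of Gaussian moment identities, to obtain an effective quadratic potential.
\item Substitute $\chi$ into the Schr\"odinger equation with that potential, match the powers of $x - q$, and separate real and imaginary parts to solve for the velocities.
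\end{enumerate}
Steps (1), (2), and (4) are absent from our proof, and the heat equation~\eqref{eq:heat} takes the place of step~(3).
In exchange, we need the averages \eqref{eq:Theta}--\eqref{eq:H} and the differential of $\Hred$.
Those averages use only the mean and the covariance of $g$, and they are needed anyway to write the form and the Hamiltonian of the theorem in coordinates.

\section{Symplectic Reduction and Phases}
\label{sec:Reduction}
The circle action $\phi \mapsto \phi + \hbar\theta$ preserves $\Theta_{\cM}$ and $H$, and its momentum map is $\Theta_{\cM}(\hbar\,\partial/\partial\phi) = -\hbar\cN$.
The quotient $\overline{\cM}$ of the level set $\cN = 1$ has coordinates $(q,p,\cA,\cB)$, and $\omega$ and $\Hred$ are defined on it.
Identity~\eqref{eq:key} already contains the reduction and the reconstruction of the dynamics.

\begin{corollary}[{\cite[Theorem~4.1 and Section~6]{OhLe2013}}]
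  The flow of \eqref{eq:motion} preserves the level set $\cN = 1$ and descends to $\overline{\cM}$.
  The reduced symplectic form is $\omega$, the reduced Hamiltonian is $\Hred$, and the reduced system $\ins{X}\omega = \dd\Hred$ consists of the first four equations of \eqref{eq:motion}.
  If a reduced orbit of energy $E$ closes up after time $T$ and bounds an oriented surface $D$, then the phase changes by
  \begin{equation*}
    \Delta\phi = -ET - \iint_{D}\omega.
  \end{equation*}
\end{corollary}

\begin{proof}
  By \eqref{eq:key-a}, Hamilton's equation is equivalent to $\dot{\cN} = 0$, $\ins{X}\omega = \dd\Hred$, and $\alpha(X) = \Hred$.
  On $\cN = 1$, the form $\Omega_{\cM} = \alpha\wedge\dd\cN + \cN\omega$ restricts to $\omega$ and $H$ restricts to $\Hred$; neither involves $\phi$.
  Equation~\eqref{eq:key-b} then gives the reduced equations.
  Along the orbit $\Hred = E$, so $\dot{\phi} = p\cdot\dot{q} - \tr(\cG\dot{\cA}) - E$.
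  Integrate over $[0,T]$ and apply Stokes' theorem to $p\cdot\dd q - \tr(\cG\,\dd\cA)$, whose differential is $-\omega$.
\end{proof}

\section{Conclusion}
We proved the theorem of Ohsawa and Leok, in every dimension and for all six parameters, from the product rule and the heat equation.
The coupling in the original coordinates comes from expanding the single term $\alpha\wedge\dd\cN$.
When that term is left intact, the equations of motion, the conservation of the norm, and the phase formula all come from the coefficients of one identity.

\appendix

\section{Justification of the Integrals}
\label{sec:Integrals}
We record the routine estimate behind \eqref{eq:weak} and \eqref{eq:heat}.
Fix $(q_{0},\cB_{0})$, and take $\varepsilon > 0$ so small that $\cB_{0} - \varepsilon I$ is positive-definite and $H$ converges absolutely at $(q_{0},\cB_{0} - \varepsilon I)$.
Every derivative of $g$ in $(x,q,\cG)$ equals $g$ times a polynomial in $x$ whose coefficients are locally bounded in $(q,\cG)$.
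For $(q,\cB)$ near $(q_{0},\cB_{0})$, it is therefore bounded by a constant multiple of
\begin{equation*}
  \exp\Bigl[-\frac{1}{\hbar}(x - q_{0})^{T}(\cB_{0} - \varepsilon I)(x - q_{0})\Bigr],
\end{equation*}
which is integrable against $|V|$.
Hence the integrals in \eqref{eq:weak} converge, and $\avg{V}$ is smooth and may be differentiated under the integral sign.

Now suppose that a classical or weak derivative $\partial^{\beta}V$ exists and is integrable against $g$.
Let $\eta_{R}(x) := \eta(x/R)$, where $\eta \in C_{c}^{\infty}(\R^{d})$ equals $1$ near the origin.
Letting $R \to \infty$ in
\begin{equation*}
  \int (\partial^{\beta}V)\,\eta_{R}\,g\,dx = (-1)^{|\beta|}\int V\,\partial^{\beta}(\eta_{R}\,g)\,dx
\end{equation*}
shows, by dominated convergence, that \eqref{eq:weak} agrees with the ordinary averages.

\end{document}
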